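# A short proof that k-means++ works with weak and strong distance oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradhan, Bhattacharya and Jaiswal showed that oversampled k-means++ can be adapted to the weak–strong distance oracle model, giving cost $40(1+\varepsilon)\,\mathrm{OPT}$ with $O(k\log n/\varepsilon^4)$ centers. We prove their theorem from scratch with three short lemmas. The proof removes $\varepsilon$, needs no separate treatment of small clusters, and gives success with high probability. It holds against an adversary who knows all the corrupted pairs.

## 1. Introduction

### The model

Let $X$ be a set of $n\ge2$ points in a metric space $(\mathcal X,d)$. Let $\mathrm{OPT}$ be the minimum of $\sum_{x\in X}d(x,S)^2$ over sets $S\subseteq\mathcal X$ of at most $k$ centers. In the model of Bateni, Dharangutte, Jayaram and Wang [3], distances in $X$ are available only through two oracles.

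- A **strong query** on a pair $\{x,y\}$ returns $d(x,y)$.
- A **weak query** returns a value $W(x,y)$, which does not change if the query is repeated. Each pair is *corrupted* independently with probability $\delta\le1/3$. On uncorrupted pairs, $W=d$. On corrupted pairs, an adversary chooses $W$.

As in [3], the adversary knows the metric and the entire set of corrupted pairs. We also let it see everything the algorithm has done so far.

### Previous results

Bateni et al. [3] gave a constant-factor approximation for k-means on inputs of polynomial aspect ratio. It uses the exact distances among $O(k\log^2n)$ points. Braverman et al. [4] built on it to obtain $(1+\varepsilon)$-coresets with $\widetilde O(k^2/\varepsilon^3)$ strong queries. The subject of this note is the main theorem of Pradhan, Bhattacharya and Jaiswal.

> **Theorem** ([7, Theorem 1.1]). Let $\varepsilon\in(0,1)$ and $\delta\le1/3$. An adaptation of oversampled k-means++ outputs $O(k\log n/\varepsilon^4)$ centers whose cost is at most $40(1+\varepsilon)\,\mathrm{OPT}$ with constant probability. It makes $O(k^2\log^2n/\varepsilon^8)$ strong and $O(nk\log n/\varepsilon^4)$ weak queries.

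The only proof I know of is the original one [7, Appendix F]. It uses ten lemmas and a claim for the case where every optimal cluster has $\Omega(\log n/\varepsilon)$ points, followed by a separate argument for smaller clusters. Friggstad, Jamshidian and Vakilian [6] have since improved the k-center result of [7], which we do not consider here.

### What is new

**Theorem 1.** *Let $\delta\le1/3$. The variant of oversampled k-means++ in Section 2 makes $O(k^2\log^2n)$ strong and $O(nk\log n)$ weak queries. It outputs a set $C\subseteq X$ of $O(k\log n)$ centers and an assignment $\sigma:X\to C$. With probability at least $1-2/n$,*
$$\sum_{x\in X}d(x,\sigma(x))^2\le40\,\mathrm{OPT}.$$

This implies the theorem above for every $\varepsilon$. Nothing is assumed about cluster sizes or aspect ratio. Two ideas shorten the proof.

1. **Analyze a noise-free weight.** The noisy estimate used in [7] is within a factor 3 of a function $h$ that is monotone, 1-Lipschitz and independent of the weak oracle. A rejection step makes the algorithm sample exactly in proportion to $h^2$. One triangle inequality then replaces the longest calculation in [7], its Lemma F.7.
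2. **Let the target balls grow.** We scale the ball around each optimal center by the number of points of its cluster that are *not yet centers*. These balls cannot run out of points to sample, so small clusters need no attention.

The proof also supplies two steps that are not justified as written in [7]. There, the median estimate is proved for a fixed ball but is applied to balls that depend on earlier weak answers. Also, Lemma F.5 there omits the additive error of the median.

Several ingredients are borrowed. $D^2$-sampling is from Arthur and Vassilvitskii [2]. Measuring progress by samples near optimal centers, with Markov's inequality, is from Aggarwal, Deshpande and Kannan [1]. The median estimate is from [3], and the sampling weight $u$ below is from [7]. Cohen-Addad et al. [5] used rejection sampling to speed up k-means++. Here it serves to remove the adversary's influence.

Apart from Markov's inequality, we use only two standard tail bounds.

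- **Hoeffding.** $\Pr[\mathrm{Bin}(m,\delta)\ge m/2]\le e^{-2m(1/2-\delta)^2}$, which is at most $e^{-m/18}$ for $\delta\le 1/3$.
- **Chernoff.** Suppose each of $T$ trials succeeds with probability at least $p$, conditionally on the past. Then the probability of at most $Tp/2$ successes is at most $e^{-Tp/8}$.

## 2. The algorithm

Put $m=\lceil72\ln n\rceil$ and $T=24000\,km$. If $n\le m$, output $C=X$, which has cost zero. Assume from now on that $n>m$.

Let $C\subseteq X$ have at least $m$ points. For $c\in C$, let $N(c)$ be the $m$ points of $C$ nearest to $c$. This includes $c$, and ties are broken by a fixed order. Let $r(c)$ be the largest distance from $c$ to a point of $N(c)$. For $x\in X\setminus C$, let $M(x,c)$ be a median of the $m$ values $W(x,y)$, $y\in N(c)$. Define
$$u(x)=\min_{c\in C}\big(M(x,c)+r(c)\big),\qquad h(x)=\min_{c\in C}\big(d(x,c)+2r(c)\big).$$
Let $\sigma(x)$ be a center attaining the minimum in $u(x)$, and put $\sigma(c)=c$ for $c\in C$. All these quantities refer to the current set $C$.

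> **Algorithm.** Start with a fixed set $C=C_0$ of $m$ points, and strong-query all pairs in it. Perform $T$ rounds:
>
> 1. Compute $u$ on $X\setminus C$ by weak queries. Draw $x\in X\setminus C$ with probability proportional to $u(x)^2$. If the total weight is zero, skip the round.
> 2. Compute $h(x)$ by strong queries between $x$ and $C$. Add $x$ to $C$ with probability $\min\{1,\ h(x)^2/(9u(x)^2)\}$.
>
> Output the final set $C$ and its assignment $\sigma$.

At most $m+T=O(k\log n)$ points are initial or drawn. Every strong query has both ends among these points, and every weak query has at least one end among them. No pair needs to be asked twice of the same oracle. So there are at most $m+T$ centers, $(m+T)^2$ strong queries and $n(m+T)$ weak queries. It remains to bound the cost.

## 3. Proof of Theorem 1

Define the potential
$$\Phi(C)=\sum_{x\in X\setminus C}h(x)^2 .$$
Adding a center cannot increase any $r(c)$ or $h(x)$, so $\Phi$ never increases. The triangle inequality gives
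$$h(x)\le h(y)+d(x,y).\tag{1}$$

### The weak oracle

Call $C$ **clean** if, for every $x\in X\setminus C$ and $c\in C$, fewer than $m/2$ of the pairs $\{x,y\}$ with $y\in N(c)$ are corrupted.

**Lemma 1.** *If $C$ is clean, then $d(x,\sigma(x))\le u(x)\le h(x)\le3u(x)$ for all $x\in X\setminus C$.*

*Proof.* The median $M=M(x,c)$ lies between two uncorrupted answers. Each of these is nonnegative and within $r(c)$ of $d(x,c)$, so the same holds for $M$. Hence
$$d(x,c)\ \le\ M+r(c)\ \le\ d(x,c)+2r(c)\ \le\ 3\big(M+r(c)\big).$$
Take $c=\sigma(x)$ in the first inequality, and minimize over $c$ in the other two. ∎

Consequently, in a round that starts from a clean set $C$ with $\Phi(C)>0$,
$$\Pr[x\text{ is added}\mid\text{past}]=\frac{h(x)^2}{9\sum_{y\in X\setminus C}u(y)^2}\ \ge\ \frac{h(x)^2}{9\,\Phi(C)}.\tag{2}$$
The weak answers appear only in a denominator common to all $x$. They affect whether a point is added, but not which one.

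**Lemma 2.** *With probability at least $1-1/n$, every set $C$ reached by the algorithm, including the final one, is clean.*

*Proof.* Consider the *ideal process* that starts from $C_0$ and, while $\Phi(C)>0$, adds a point $x\notin C$ chosen with probability $h(x)^2/\Phi(C)$. It reaches at most $n$ sets and is independent of the corruptions. By Hoeffding's bound and a union bound over these sets, over $x$ and over $c$, it reaches an unclean set with probability at most $n^3e^{-m/18}\le1/n$.

Now fix the set of corrupted pairs, which determines which sets are clean. Call a sequence of additions, possibly empty, *fatal* if it leads from $C_0$ to an unclean set but none of its proper prefixes does. A run reaches an unclean set exactly when it begins with a fatal sequence, and that sequence is then unique.

Suppose the algorithm is at a clean set. If $\Phi(C)=0$, it adds nothing more. Otherwise, by the equality in (2), its next addition is $x$ with probability $h(x)^2/\Phi(C)$ times the probability that there is a next addition. Multiplying along a fatal sequence shows that the algorithm is at most as likely to begin with it as the ideal process is. Sum over the fatal sequences and average over the corruptions. ∎

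### Progress

This part does not involve the oracles. Fix optimal centers $a_1,\dots,a_k$ with clusters $A_1,\dots,A_k$ partitioning $X$, and let $\mathrm{OPT}_i=\sum_{x\in A_i}d(x,a_i)^2$. Given $C$, put $n_i=|A_i\setminus C|$. If $n_i>0$, let $B_i$ be the closed ball around $a_i$ of radius
$$R_i=\sqrt{1.1\,\mathrm{OPT}_i/n_i}.$$
Call $x\in A_i\setminus C$ **useful** if $x\in B_i$ and $|B_i\cap C|<m$. Let $H(C)$ be the sum of $h(x)^2$ over all useful points.

**Lemma 3.**

*(a) In any run, at most $km$ points are useful at the moment they are added.*

*(b) Every $C\subseteq X$ with $|C|\ge m$ satisfies $\Phi(C)\le39\,\mathrm{OPT}+33\,H(C)$.*

*Proof.* (a) As $C$ grows, $n_i$ can only fall, so $B_i$ can only grow. Once $m$ useful points of $A_i$ have been added, they all stay in $B_i\cap C$. No point of $A_i$ is useful after that.

(b) Fix $i$ with $n_i>0$, and let $x$ range over $A_i\setminus C$.

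*Case 1: $|B_i\cap C|\ge m$.* Any $c\in B_i\cap C$ has $r(c)\le2R_i$ and $d(x,c)\le d(x,a_i)+R_i$. Therefore
$$h(x)\le d(x,a_i)+5R_i.$$
Since $(s+5t)^2\le6s^2+30t^2$,
$$\sum_xh(x)^2\le6\,\mathrm{OPT}_i+30\,n_iR_i^2=39\,\mathrm{OPT}_i.$$

*Case 2: $|B_i\cap C|<m$.* By Markov's inequality, at most $n_i/1.1$ points of $A_i\setminus C$ lie outside $B_i$ (none do if $\mathrm{OPT}_i=0$). So the set $U_i$ of useful points of $A_i$ has size at least $n_i/11$. Let $y_i$ minimize $h$ on $U_i$. By (1),
$$h(x)\le d(x,a_i)+R_i+h(y_i).$$
Since $(s+t+v)^2\le3(s^2+t^2+v^2)$,
$$\sum_xh(x)^2\le6.3\,\mathrm{OPT}_i+3n_i\,h(y_i)^2\le6.3\,\mathrm{OPT}_i+33\sum_{y\in U_i}h(y)^2.$$

Summing over $i$ proves (b). ∎

### Conclusion

Call a round a *success* if it starts from an unclean set, or starts with $\Phi(C)\le40\,\mathrm{OPT}$, or adds a useful point.

Suppose a round starts from a clean set with $\Phi(C)>40\,\mathrm{OPT}$. Lemma 3(b) gives $H(C)\ge\Phi(C)/(40\cdot33)$. By (2), the round adds a useful point with probability at least $1/(9\cdot40\cdot33)>1/12000$.

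So every round is a success with conditional probability at least $1/12000$. Since $T=24000\,km$, Chernoff's bound gives more than $km$ successes, except with probability $e^{-km/4}\le1/n$.

By Lemma 2, with probability at least $1-2/n$ this happens and all sets reached are clean. At most $km$ rounds add a useful point, by Lemma 3(a), so some round starts with $\Phi(C)\le40\,\mathrm{OPT}$. As $\Phi$ never increases, the final set satisfies the same bound. Lemma 1 now gives
$$\sum_{x\in X}d(x,\sigma(x))^2\le\Phi(C)\le40\,\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### The original algorithm

If every drawn point is added, we recover Algorithm 1 of [7], up to the number of rounds, the constant in $m$, tie-breaking and the convention that centers have weight zero. The same analysis covers this version when the corrupted values are independent too.

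**Proposition 2.** *Suppose the corruption status and weak answer are drawn in advance, independently for different pairs. Then Theorem 1 also holds when every drawn point is added.*

*Proof.* From a clean set with $\Phi(C)>0$, the point $x$ is now added with probability $u(x)^2/\sum_yu(y)^2$. By Lemma 1 this is at least $h(x)^2/(9\Phi(C))$. So only Lemma 2 needs a new proof.

Fix $x\notin C_0$. As the ideal process, use the same algorithm on $X\setminus\{x\}$, with the same $m$, $T$ and $C_0$. This run is independent of the pairs containing $x$. It therefore reaches a set whose cleanliness condition fails at $x$ with probability at most $n^2e^{-m/18}\le n^{-2}$.

For a fixed oracle, any initial sequence of additions that avoids $x$ is at least as likely in this run as in the real one. Indeed, the sampling probabilities have the same numerators, and their denominators lack the term $u(x)^2$. Sum over the sequences that end at their first failure at $x$, average over the oracle, and take a union bound over $x$. ∎

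### Better constants

**Proposition 3.** *Let $0<\varepsilon\le1/2$, and run the algorithm for $T=\lceil36km/\varepsilon^3\rceil$ rounds. With probability at least $1-2/n$,*
$$\sum_{x\in X}d(x,\sigma(x))^2\le(6+22\varepsilon)^2\,\mathrm{OPT},\qquad\sum_{x\in X}d(x,C)^2\le(2+18\varepsilon)^2\,\mathrm{OPT}.$$

*Proof.* Replace $1.1$ by $1+\varepsilon$ in the definition of $R_i$. Lemma 3(a) is unchanged, and Case 2 now gives $|U_i|\ge\varepsilon n_i/2$.

For $x\in A_i\setminus C$, put $\rho(x)=d(x,a_i)$ and $R(x)=R_i$. Put $g(x)=0$ in Case 1 and $g(x)=h(y_i)$ in Case 2. The two cases, together with $d(x,C)\le h(x)$, show that
$$h\le\rho+5R+g,\qquad d(\cdot,C)\le\rho+R+g.$$
In the Euclidean norm on functions on $X\setminus C$,
$$\|\rho\|\le\sqrt{\mathrm{OPT}},\qquad\|R\|\le(1+\varepsilon)\sqrt{\mathrm{OPT}},\qquad\|g\|^2\le2H(C)/\varepsilon.$$

If $C$ is clean and $H(C)>\varepsilon^3\Phi(C)/2$, a round adds a useful point with probability at least $\varepsilon^3/18$. As before, with probability at least $1-2/n$, all sets are clean and some round starts with $H(C)\le\varepsilon^3\Phi(C)/2$. At that moment $\|g\|\le\varepsilon\|h\|$, so
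$$\|h\|\le\frac{6+5\varepsilon}{1-\varepsilon}\sqrt{\mathrm{OPT}}\le(6+22\varepsilon)\sqrt{\mathrm{OPT}},$$
$$\|d(\cdot,C)\|\le(2+\varepsilon)\sqrt{\mathrm{OPT}}+\varepsilon\|h\|\le(2+18\varepsilon)\sqrt{\mathrm{OPT}}.$$
Neither norm increases later, and Lemma 1 bounds the cost of $\sigma$ by $\|h\|^2$. ∎

The limiting factor 4 in the second bound is optimal for $o(n)$ centers chosen from $X$. If $X$ is the set of leaves of a star with unit edges, then $\mathrm{OPT}\le n$, while every nonempty $C\subseteq X$ costs $4(n-|C|)$.

### Other noise rates

For any known $\delta<1/2$, take $m=\lceil2\ln n/(1/2-\delta)^2\rceil$. Hoeffding's bound is again at most $n^{-4}$, and the proofs are otherwise unchanged.
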